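\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{osc}{Oscillation Theorem}
\newtheorem*{twist}{Flat Twist Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\hh}{\widehat h}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{An Oscillation Theorem for asymptotic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

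\begin{document}

\begin{abstract}
We study the growth of $h^q(X,\cL^k)$ as $k\to\infty$, where $\cL$ is a holomorphic line bundle over a compact complex manifold of dimension $n$. We construct a sixfold on which $k^{-6}h^1(X,\cL^k)$ has no limit and on which Demailly's asymptotic cohomology function is discontinuous. We also construct a threefold on which the upper limit changes when $\cL$ is twisted by a unitary flat line bundle. It follows that asymptotic cohomology in degree $q$ fails to be a numerical invariant whenever $n\geq3$ and $0<q<n$. The examples are twistor spaces of conformally flat manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cL$ be a holomorphic line bundle over a compact connected complex manifold $X$ of dimension $n$. The numbers $h^q(X,\cL^k)$ are $O(k^n)$, and their leading term is measured by the asymptotic cohomology
\begin{equation}\label{eq:hhat}
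\hh^q(X,\cL):=\limsup_{k\to\infty}\frac{n!}{k^n}\,h^q(X,\cL^k).
\end{equation}
For $q=0$ this is the volume of $\cL$. The holomorphic Morse inequalities \cite{D1} bound \eqref{eq:hhat} by curvature integrals. Three basic questions about it have remained undecided for compact complex manifolds (see \cite{Ku,D2,D3}). Is the upper limit a limit? Does it depend only on $c_1(\cL)$? Does it give rise to a continuous function on the real N\'eron--Severi space?

We prove two theorems, which answer all three questions in the negative. The first is an Oscillation Theorem. It provides an explicit sixfold $Z$, with anticanonical bundle $L$ and a family of flat line bundles $F_t$, $t\in\C^*$, such that:
\begin{itemize}
\item twisting $L^k$ by any $F_t$ with $t\neq1$ lowers $h^1$ by an amount of order $k^6$;
\item for $\cL=L\otimes F_{-1}$ the sequence $k^{-6}h^1(Z,\cL^k)$ does not converge;
\item Demailly's function $\hh^1_{\NS}$ is discontinuous at $c_1(L)$.
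\end{itemize}

The second is a Flat Twist Theorem. It gives two line bundles over a threefold which have metrics with the same curvature form but have different $\hh^1$ and different $\hh^2$. Taking products, we find that numerical invariance fails for all $n\geq3$ and $0<q<n$. This range is optimal.

The functions \eqref{eq:hhat} were introduced by A.~K\"uronya \cite{Ku} for projective varieties. He proved that there they are numerical invariants and extend continuously to the real N\'eron--Severi space. J.-P.~Demailly \cite{D2,D3} carried the definition over to all compact complex manifolds and compared it with Morse integrals. He established continuity on the subspace spanned by divisors. In degree zero, the volume is now known to be an infimum of Morse integrals throughout Fujiki's class $\mathcal C$; see \cite{To} and \cite[Corollary 0.5]{LMMQ}. The arguments of K\"uronya and Demailly compare two line bundles by restricting to divisors, and a non-algebraic manifold may have too few of these.

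Our examples are twistor spaces in the sense of \cite{AHS,OR}. The work closest to our computation is that of F.~L\'arusson \cite{La} and of D.~Dumas and A.~Sanders \cite{DS}. They use extension theorems to study compact quotients of large domains in flag manifolds, and in \cite{DS} the low degree cohomology of line bundles is expressed as group cohomology. We use manifolds containing essential loops of trivial holonomy. Such loops are invisible to $L$, but a flat line bundle can detect them. In dimension six we produce them by combining reflections, as in \cite{Da}, with a cut and paste of Klein--Maskit type. In dimension three we rely on a theorem of M.~Kapovich \cite{Ka}.

\medskip

The text is arranged as follows. Section~\ref{sec:statements} contains the definitions, the two theorems and their consequences in higher dimensions.

Section~\ref{sec:fibre} describes line bundles near a twistor fibre. Over a conformally flat six-manifold this identifies their first cohomology with that of a local system on the base. In Section~\ref{sec:six} we build the base, and in Section~\ref{sec:osc} we prove the Oscillation Theorem.

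Over a four-manifold the identification of Section~\ref{sec:fibre} is not available. Section~\ref{sec:orth} provides an orthogonality relation that takes its place, and Section~\ref{sec:three} deduces the Flat Twist Theorem. Two auxiliary lemmas are proved in the Appendix.

\section{Asymptotic cohomology of line bundles}\label{sec:statements}

We take first Chern classes in the Bott--Chern group $H^{1,1}_{BC}(X,\R)$, and write $\NS_\R(X)$ for their real span. Since it was not known whether \eqref{eq:hhat} is a function of $c_1(\cL)$, Demailly \cite{D2,D3} introduced the following variant.

\begin{defn}
For $\alpha\in\NS_\R(X)$ put
\[
\hh^q_{\NS}(X,\alpha):=\limsup_{k\to\infty,\ \frac1kc_1(\cL)\to\alpha}\ \frac{n!}{k^n}\,h^q(X,\cL),
\]
where $\cL$ ranges over all holomorphic line bundles.
\end{defn}

We write $Q\subset\PP^7$ for the smooth quadric of dimension six. For $j\geq0$ we set
\[
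\nu(j):=h^0(Q,\cO(j))=\frac{2j^6}{6!}+O(j^5).
\]

\begin{osc}
There are a compact complex manifold $Z$ of dimension six and flat line bundles $F_t$, $t\in\C^*$, with $F_t\otimes F_{t'}=F_{tt'}$, such that $L=K_Z^{-1}$ satisfies, for every $k\geq1$,
\begin{align}
h^1(Z,L^k)&\geq447\,\nu(6k),\label{eq:lower}\\
h^1(Z,L^k\otimes F_t)&\leq277\,\nu(6k)\qquad\text{for every }t\neq1.\label{eq:upper}
\end{align}
In particular $k^{-6}h^1(Z,(L\otimes F_{-1})^k)$ does not converge. Moreover, $\hh^1_{\NS}(Z,\cdot)$ is discontinuous at $c_1(L)$.
\end{osc}

\begin{twist}
There are a compact complex threefold $Z$ and a topologically trivial unitary flat line bundle $F$ over it such that $L=K_Z^{-1}$ satisfies
\[
h^q(Z,(L\otimes F)^k)\leq h^q(Z,L^k)-\frac12\binom{4k+3}{3}
\]
for $q=1,2$ and every $k\geq1$. In particular $\hh^q(Z,L\otimes F)\leq\hh^q(Z,L)-32$ for $q=1,2$.
\end{twist}

These examples propagate to higher dimensions.

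\begin{cor}\label{cor:all}
Let $0<q<n$.
\begin{enumerate}[(a)]
\item If $n\geq3$, there are line bundles $\cL,\cL'$ over a compact complex $n$-fold $X$ that have the same first Chern class, both in $H^2(X,\Z)$ and in $H^{1,1}_{BC}(X,\R)$, and satisfy $\hh^q(X,\cL)\neq\hh^q(X,\cL')$.
\item If $q\leq n-5$ or $q\geq5$, there is a line bundle $\cL$ over a compact complex $n$-fold $X$ for which $k^{-n}h^q(X,\cL^k)$ does not converge. When $n\geq9$ this covers every $q$ with $0<q<n$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A=\cO(\pm1,\dots,\pm1)$ over $(\PP^1)^a$, with $b$ minus signs. The cohomology of $A^k$ lies in degree $b$ and has dimension $(k+1)^{a-b}(k-1)^b$. By the K\"unneth formula,
\[
h^{i+b}\big(Z\times(\PP^1)^a,(\cL\boxtimes A)^k\big)=(1+o(1))\,k^a\,h^i(Z,\cL^k).
\]
Part (a) follows from the Flat Twist Theorem, with $a=n-3$, $0\leq b\leq a$ and $i=1,2$.

For (b) we use the sixfold, with $a=n-6$ and $i=1,5$. The case $i=1$ is the Oscillation Theorem. For $i=5$, Serre duality gives
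\[
h^5\big(Z,(L^{-1}\otimes F_{-1})^k\big)=h^1\big(Z,L^{k-1}\otimes F_{(-1)^k}\big),
\]
and we apply \eqref{eq:lower} for even $k$ and \eqref{eq:upper} for odd $k$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The range in Corollary~\ref{cor:all}(a) cannot be enlarged. If $h^0(X,\cL^k)$ or $h^0(X,K_X\otimes\cL^{-k})$ is not $o(k^n)$, then $X$ is Moishezon by Siegel's lemma. On a projective modification the volume is a limit and a numerical invariant \cite{Laz}. Hence the same holds for $\hh^0$ and $\hh^n$ on every $X$. By Riemann--Roch it also holds for $\hh^1$ on surfaces.
\item We do not decide whether \eqref{eq:hhat} is always a limit in dimensions three, four and five. Our examples are not K\"ahler, and they do not bear on the existence of the limit for projective varieties.
\end{enumerate}
\end{rem}

Both theorems rest on one mechanism. A section of $L^k$ defined near a twistor fibre extends to the homogeneous model. Such sections therefore form a local system $V_k$ on the base, whose rank grows like $k^n$. Along a loop of trivial holonomy $V_k$ is trivial. A flat twist along this loop then changes the cohomology of every summand at once, and so by an amount proportional to the rank.

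\section{Structure of line bundles near a twistor fibre}\label{sec:fibre}

\subsection{The homogeneous model}
Let $m\in\{2,3\}$, and regard $S^{2m}$ as the space of null lines in $\R^{2m+1,1}$. The maximal isotropic subspaces $W\subset\R^{2m+1,1}\otimes\C$ form two connected projective manifolds $\mathbb S^+$ and $\mathbb S^-$. The space $W\cap\overline W$ is the complexification of a real isotropic subspace, so its dimension is at most one. The parity of this dimension is constant on each family, and each family has a member containing a real null line. Thus $W\cap\overline W$ is always a line, and we obtain smooth fibrations
\[
p:\mathbb S^\pm\to S^{2m},\qquad W\mapsto W\cap\overline W,
\]
which are equivariant under $SO_0(2m+1,1)$. Their fibres are complex submanifolds, with the following classical descriptions.
\begin{itemize}
\item For $m=2$ write $\C^6=\Lambda^2\TT$ with $\TT=\C^4$. Then $\mathbb S^+=\PP(\TT)$ and $\mathbb S^-=\PP(\TT^*)$. A point $x\in S^4$ determines a plane $E_x\subset\TT$, and the two fibres over $x$ are the lines $\PP(E_x)$ and $\PP(E_x^\perp)$.
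\item For $m=3$, triality identifies $\mathbb S^+$ with the quadric $Q$ in the projectivized half-spin representation. The fibres are linear subspaces $\PP^3\subset Q$.
\end{itemize}

An oriented conformally flat $2m$-manifold $M$ has an atlas with values in $S^{2m}$ and transition maps in $SO_0(2m+1,1)$. Gluing the preimages of the charts gives two complex manifolds $p:Z^\pm\to M$, the twistor spaces of $M$. They are compact if $M$ is. Their dimension is $n=3$ for $m=2$ and $n=6$ for $m=3$. We abbreviate $Z=Z^+$ and $L=K_Z^{-1}$.

The holonomy of $M$ and the representation $H^0(\mathbb S^+,K^{-k})$ define a local system $V_k$ on $M$. A character $\chi:\pi_1(M)\to\C^*$ defines a flat line bundle on $M$, whose pullback to $Z$ we call $F_\chi$. Direct images under $p$ are taken in the sense of sheaves of abelian groups.

\begin{lemma}\label{lem:hartogs}
Let $\cF$ be a locally free sheaf on $\mathbb S^+$ and let $x\in S^{2m}$. The restriction map $H^i(\mathbb S^+,\cF)\to(R^ip_*\cF)_x$ is bijective for $i\leq m-2$.
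\end{lemma}

\begin{proof}
The fibre $P=p^{-1}(x)$ is the common zero set of $c$ linear forms, where $c=2$ for $m=2$ and $c=4$ for $m=3$. Hence $D=\mathbb S^+\setminus P$ is a union of $c$ Stein open sets, and the cohomology of coherent sheaves on $D$ vanishes in degrees $\geq c$. In particular $\bar\partial$ has closed range in these degrees. Serre duality \cite{Se} then gives
\[
H^i_c(D,\cF)=0\qquad\text{for }i\leq n-c=m-1.
\]
Since $p$ is proper, $(R^ip_*\cF)_x$ is the cohomology of the topological restriction of $\cF$ to $P$. The lemma follows from the exact sequence
\[
H^i_c(D,\cF)\to H^i(\mathbb S^+,\cF)\to(R^ip_*\cF)_x\to H^{i+1}_c(D,\cF).\qedhere
\]
\end{proof}

\subsection{Line bundles over a six-dimensional base}
Suppose now that $m=3$ and that $M$ is connected, but not necessarily compact. By the degree of a line bundle on $Z$ we mean its degree on a fibre $\PP^3$. Since $K_Q^{-1}=\cO(6)$, the bundle $L$ has degree six.

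\begin{prop}\label{prop:local}
Let $\cL$ be a holomorphic line bundle on $Z$ of degree $j\geq0$.
\begin{enumerate}
\item The sheaf $p_*\cL$ is a local system of rank $\nu(j)$, and $H^1(Z,\cL)\cong H^1(M,p_*\cL)$.
\item We have $p_*L^k=V_k$.
\item If $j=0$, then $\cL\cong F_\chi$ for a unique character $\chi$, namely the monodromy of $p_*\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $H^1(Q,\cO(j))=0$ for all $j$. By Lemma~\ref{lem:hartogs}, on the model $R^1p_*\cO(j)=0$ and $p_*\cO(j)$ is the constant sheaf $H^0(Q,\cO(j))$. This gives (2).

Taking $j=0$ and using the exponential sequence, we see that $(R^1p_*\cO^*)_x$ injects into $H^2(\PP^3,\Z)$. Thus $\cL$ is isomorphic to $\cO(j)$ over the preimage of a small neighbourhood of any point of $M$. Hence $p_*\cL$ is a local system of rank $\nu(j)$ and $R^1p_*\cL=0$. Statement (1) now follows from the Leray spectral sequence.

If $j=0$, the transition functions between these local trivializations are sections of $p_*\cO=\C$, so they are locally constant. This proves (3).
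\end{proof}

\section{A conformally flat six-manifold}\label{sec:six}

We first build a manifold with many disjoint round four-spheres, whose complement has a fundamental group with few generators. We then modify it along these spheres.

\subsection{Reflections in orthogonal balls}
Let $u_0,\dots,u_6\in\R^6$ be unit vectors with $u_i\cdot u_j=-1/6$ for $i\neq j$. Let $\Lambda$ be the lattice generated by their differences. Call the points of $\Lambda$ black and the points of $u_0+\Lambda$ white. For integers $a_i$ we have
\[
\Big|\sum a_iu_i\Big|^2=\frac76\sum a_i^2-\frac16\Big(\sum a_i\Big)^2.
\]
Two distinct points of the same colour differ by such a vector with $\sum a_i=0$, so their squared distance is at least $7/3$. A white point and a black point differ by such a vector with $\sum a_i=1$. Then $\sum a_i^2$ is odd, so either the vector is one of the seven $u_i$ or its squared length is at least $10/3$.

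Place a closed ball of radius $1/\sqrt2$ at every coloured point. Balls of the same colour are disjoint. Each ball meets exactly seven balls of the other colour, and it meets them orthogonally. No point lies in three balls.

In the torus $T=\R^6/2\Lambda$ we obtain $64$ black and $64$ white embedded balls. Let $C$ be the complement of their interiors. It is a manifold with right-angled corners. It has $128$ faces, each a five-sphere minus seven disjoint caps, and $7\cdot64=448$ disjoint corners $\Sigma_e$, each a round four-sphere. The union of the balls is a regular neighbourhood of the graph formed by the unit segments joining their centres. By general position, $C$ is connected and
\begin{equation}\label{eq:piC}
\pi_1(C)\cong\pi_1(T)=\Z^6.
\end{equation}

Take four copies of $C$, indexed by $(\Z/2)^2=\{1,a,b,ab\}$. Glue the copies $g$ and $ag$ by the identity along the black faces, and the copies $g$ and $bg$ along the white faces. Inversions in the faces provide M\"obius charts across them, and four right angles close up around each corner. The result is a closed, connected, orientable, conformally flat manifold $M_0$.

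A neighbourhood of $\Sigma_e$ in $M_0$ is M\"obius equivalent to a neighbourhood of $S^4=\{x_6=x_7=0\}$ in the unit sphere $S^6\subset\R^7$. We choose the equivalence so that the angle $\phi=\arg(x_6+ix_7)$ runs, in the copy of $C$ indexed by $1$, from $0$ on the black face to $\pi/2$ on the white face.

\subsection{Surgery along the spheres $\Sigma_e$}
Dividing the round metric by $x_6^2+x_7^2$ identifies $S^6\setminus S^4$ conformally with the Riemannian product $\mathbb H^5\times S^1$. Here $\mathbb H^5$ is hyperbolic space and $\phi$ is the coordinate on $S^1=\R/2\pi\Z$. Let $B_R\subset\mathbb H^5$ be the open ball of radius $R$ about a fixed point. The sets
\[
S^4\cup\big((\mathbb H^5\setminus B_R)\times S^1\big)
\]
are closed tubular neighbourhoods that shrink to $S^4$ as $R\to\infty$. Fix $R$ so large that they define disjoint tubular neighbourhoods of the $\Sigma_e$. Let $M^\circ\subset M_0$ be the complement of their interiors.

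Closed hyperbolic five-manifolds exist \cite{B2}, and their fundamental groups are residually finite. So there is a closed, connected, oriented one, $H$, containing an embedded ball $B_{R+1}$. To each boundary component $\partial B_R\times S^1$ of $M^\circ$ we attach a copy of
\[
P_e=(H\setminus B_R)\times S^1.
\]
The conformal structures match, since near the common boundary both come from $\mathbb H^5\times S^1$. We obtain a closed, connected, oriented, conformally flat six-manifold
\[
M=M^\circ\cup\bigcup_{e=1}^{448}P_e.
\]
Let $\gamma_e$ be a circle $\{\mathrm{pt}\}\times S^1$ in $\partial P_e$.

\begin{prop}\label{prop:M}
The manifold $M$ has the following properties.
\begin{enumerate}
\item The group $\pi_1(M^\circ)$ is generated by $277$ elements.
\item A neighbourhood of $\partial P_e$ embeds conformally in $S^6$.
\item The holonomy group of $P_e$ is conjugate to a cocompact lattice in the standard subgroup $SO_0(5,1)\subset SO_0(7,1)$.
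\item There is a class $\theta\in H^1(M,\Z)$ with $\theta(\gamma_e)=1$ for every $e$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $M^\circ$ consists of four copies of $C$, with their corners cut off, glued along $2\cdot128=256$ disjoint connected hypersurfaces. The dual graph is connected, with $4$ vertices and $256$ edges, so its fundamental group is free of rank $253$. By van Kampen's theorem and \eqref{eq:piC}, the group $\pi_1(M^\circ)$ is generated by $253+4\cdot6=277$ elements.

Properties (2) and (3) hold by construction. For (3), note that $\pi_1(H\setminus B_R)=\pi_1(H)$ and that the circle factor has trivial holonomy.

For (4) choose a continuous function $f:C\setminus\bigcup\Sigma_e\to[0,\pi/2]$ that equals $0$ on the black faces, $\pi/2$ on the white faces, and $\phi$ in the tubular neighbourhoods. Use the functions $f$, $-f$, $\pi-f$, $\pi+f$ on the copies indexed by $1$, $a$, $b$, $ab$. They agree modulo $2\pi$ along the glued faces, so they define a map $M^\circ\to S^1$. On $\partial P_e$ this map is the projection to $S^1$, and hence it extends over $P_e$. We let $\theta$ be the class of the extension.
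\end{proof}

\section{Oscillation of the first cohomology}\label{sec:osc}

Let $Z$ be the twistor space of the manifold $M$ of Section~\ref{sec:six}. For $t\in\C^*$ let $F_t$ be the flat bundle with character $\gamma\mapsto t^{\theta(\gamma)}$. Both of our estimates come from the Mayer--Vietoris sequence of the decomposition of $M$ into $M^\circ$ and $\bigcup P_e$.

\begin{proof}[Proof of estimate \eqref{eq:lower}]
The $SO(8,\C)$-module $H^0(Q,K_Q^{-k})$ is irreducible, with highest weight $(3k,3k,3k,\pm3k)$. By the classical branching rules, its restriction to $SO(7,\C)$ is irreducible with highest weight $(3k,3k,3k)$. The summands of its restriction to $SO(6,\C)$ have highest weights $(3k,3k,l)$ with $|l|\leq3k$. For $k\geq1$ none of them is trivial. A lattice in $SO_0(5,1)$ is Zariski dense in $SO(6,\C)$ by \cite{B1}. So Proposition~\ref{prop:M}(3) gives
\[
H^0(P_e,V_k)=0.
\]
By Proposition~\ref{prop:M}(2) the local system $V_k$ is trivial on $\partial P_e$, so $H^0(\partial P_e,V_k)$ has dimension $\nu(6k)$. The Mayer--Vietoris sequence reads
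\[
H^0(M^\circ,V_k)\to\bigoplus_{e=1}^{448}H^0(\partial P_e,V_k)\to H^1(M,V_k).
\]
The first term has dimension at most $\nu(6k)$, because $M^\circ$ is connected. Hence $\dim H^1(M,V_k)\geq447\,\nu(6k)$, and Proposition~\ref{prop:local} completes the proof.
\end{proof}

We prove the upper bound for a larger class of line bundles, since this is needed for the discontinuity. If $\cL$ is any line bundle on $Z$, of degree $j$, then $\cL^6\otimes L^{-j}$ has degree zero. By Proposition~\ref{prop:local}(3) there is a unique character $\chi$ with
\begin{equation}\label{eq:pic}
\cL^6\cong L^j\otimes F_\chi.
\end{equation}

\begin{lemma}\label{lem:upper}
If $j\geq0$ and $\chi(\gamma_e)\neq1$ for every $e$, then $h^1(Z,\cL)\leq277\,\nu(j)$.
\end{lemma}

\begin{proof}
Put $W=p_*\cL$. By Proposition~\ref{prop:M}(2), the preimage in $Z$ of a collar of $\partial P_e$ is an open subset of $Q$. On this set $\cL\otimes\cO(-j)$ has degree zero, so it is flat. Its monodromy $\mu_e$ along $\gamma_e$ satisfies $\mu_e^6=\chi(\gamma_e)$, by the uniqueness in Proposition~\ref{prop:local}(3). The monodromy of $W$ along $\gamma_e$ is therefore the scalar $\mu_e\neq1$.

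It follows that $W$ has no cohomology on any circle $\{\mathrm{pt}\}\times S^1\subset P_e$. By the Leray spectral sequence it has no cohomology on $P_e$ or on $\partial P_e$. The Mayer--Vietoris sequence and Proposition~\ref{prop:local} now give
\[
H^1(Z,\cL)\cong H^1(M,W)\cong H^1(M^\circ,W).
\]
The last group is the first cohomology of $\pi_1(M^\circ)$ with coefficients in a module of dimension $\nu(j)$. A cocycle is determined by its values on generators, so Proposition~\ref{prop:M}(1) gives the bound.
\end{proof}

\begin{proof}[Proof of the Oscillation Theorem]
Estimate \eqref{eq:lower} was proved above. For \eqref{eq:upper}, the local system $p_*(L^k\otimes F_t)$ has scalar monodromy $t\neq1$ along every $\gamma_e$. The second paragraph of the proof of Lemma~\ref{lem:upper} uses only this property, and so it yields \eqref{eq:upper}. The bundle $(L\otimes F_{-1})^k$ is $L^k$ for even $k$ and $L^k\otimes F_{-1}$ for odd $k$. This proves the assertion on non-convergence.

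It remains to prove the discontinuity. For $\xi\in H^1(M,\R)$ put $\iota(\xi)=c_1(F_{\exp\xi})$. Up to a constant factor, $\iota(\xi)$ is represented by $i\partial\bar\partial u$, where $u$ is any smooth real function on the universal cover of $Z$ with periods $\xi$. Thus $\iota$ is linear. Moreover $c_1(F_\chi)=\iota(\log|\chi|)$, because a unitary flat bundle has zero curvature.

If $\iota(\xi)=0$, then $u$ can be chosen pluriharmonic. Near a twistor fibre it is the real part of a holomorphic function, which is constant by Lemma~\ref{lem:hartogs}. Hence $u$ is constant and $\xi=0$. So $\iota$ is injective. Its image does not contain $c_1(L)$, as one sees by restricting to a fibre. Together with \eqref{eq:pic}, this shows that
\[
\NS_\R(Z)=\R\,c_1(L)\oplus\iota\big(H^1(M,\R)\big),\qquad c_1(\cL)=\tfrac j6\,c_1(L)+\tfrac16\,\iota(\log|\chi|).
\]

Let $\alpha_s=c_1(L)+s\,\iota(\theta)$ with $s\neq0$ real. If $k\to\infty$ and $\frac1kc_1(\cL)\to\alpha_s$, then $j/(6k)\to1$ and $\log|\chi(\gamma_e)|/(6k)\to s$ for every $e$. Lemma~\ref{lem:upper} therefore applies for large $k$. Combining it with \eqref{eq:lower}, we find
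\[
\hh^1_{\NS}(Z,\alpha_s)\leq277\cdot2\cdot6^6\quad(s\neq0),\qquad\hh^1_{\NS}(Z,\alpha_0)\geq447\cdot2\cdot6^6.
\]
Letting $s\to0$ finishes the proof.
\end{proof}

\section{An orthogonality relation over four-manifolds}\label{sec:orth}

In this section $M$ is a closed, oriented, conformally flat four-manifold. Lemma~\ref{lem:hartogs} no longer computes $H^1$, so we compare the two twistor spaces $Z^\pm$ instead. Fix $k\geq1$, put $r=4k$, and write $L$ for the anticanonical bundle of either space. Let $V^+$ and $V^-$ be the local systems with fibres
\[
H^0(\mathbb S^+,K^{-k})=S^r\TT^*,\qquad H^0(\mathbb S^-,K^{-k})=S^r\TT.
\]
They are dual to each other, of rank $d=\binom{r+3}3$. A parallel section $v$ of $V^\pm$ over an open set is a holomorphic section of $L^k$ over its preimage. Hence there are maps of complexes
\[
\Phi^\pm:\Omega^\bullet(M,V^\pm)\to\Omega^{0,\bullet}(Z^\pm,L^k),\qquad\Phi^\pm(\omega\otimes v)=(p^*\omega)^{0,\bullet}\otimes v.
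\]

\begin{prop}\label{prop:orth}
Let $\omega^\pm\in\Omega^2(M,V^\pm)$ be closed forms such that $\Phi^+(\omega^+)$ and $\Phi^-(\omega^-)$ are $\bar\partial$-exact. Then $\int_M\langle\omega^+\wedge\omega^-\rangle=0$.
\end{prop}

The proof is a small piece of the Penrose transform and of the Bernstein--Gelfand--Gelfand construction; compare \cite{BE}. Let $G^jV^\pm\subset V^\pm$ be the subbundle of polynomials that vanish to order at least $j$ along the twistor fibre. Using monomials in a basis of $\TT$ adapted to $E_x$, we see that
\begin{equation}\label{eq:filtr}
\langle G^iV^+,G^jV^-\rangle=0\qquad\text{if }i+j>r.
\end{equation}

We describe the graded complex for $V=V^+$. Fix $x$ and choose linear coordinates $(z_1,z_2,y_1,y_2)$ on $\TT$ with $E_x=\{y=0\}$. Nearby planes are graphs $y=Xz$, and $T_xM\otimes\C$ is the space $\mathfrak n=\Hom(E_x,\TT/E_x)$ of all matrices $X$. The quotient $\gr^j=G^jV/G^{j+1}V$ consists of the polynomials of bidegree $(r-j,j)$ in $(z,y)$. Differentiating $f(z,y-Xz)$ shows that the flat connection maps $\Omega^q(G^jV)$ into $\Omega^{q+1}(G^{j-1}V)$. It induces the bundle map
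\[
\delta=-\sum_{a,b}z_b\,\frac{\partial}{\partial y_a}\,dX_{ab}\wedge\;:\ \Lambda^q\mathfrak n^*\otimes\gr^j\to\Lambda^{q+1}\mathfrak n^*\otimes\gr^{j-1}.
\]

At a point $[z]$ of the fibre, $dp$ maps $T^{0,1}Z^+$ onto the plane $\cA_z=\{X:Xz=0\}$, and its kernel is the vertical line. Thus $\Phi^+(\omega)$ depends only on the image of $\omega$ in $\Lambda^q\mathfrak n^*\otimes\gr^0$. It is obtained by evaluating at $z$ and restricting to $\cA_z$. Along the fibre, the planes $\cA_z$ form a holomorphic bundle $\cA\cong\cO(-1)^{\oplus2}$.

\begin{lemma}\label{lem:kostant}
For $0<j<r$, every $\delta$-closed element of $\Lambda^2\mathfrak n^*\otimes\gr^j$ is $\delta$-exact. An element of $\Lambda^2\mathfrak n^*\otimes\gr^0$ is $\delta$-exact if it is annihilated by $\Phi^+$.
\end{lemma}

\begin{proof}
The complex $\delta$ computes the Lie algebra cohomology $H^\bullet(\mathfrak n,S^r\TT^*)$. By Kostant's theorem \cite{Ko}, $H^q$ is a sum of irreducible modules of the Levi subgroup, one for each Schubert cell of dimension $q$ in $\mathrm{Gr}(2,4)$. So $H^2$ has exactly two irreducible summands. The Levi subgroup preserves the grading by $j$.

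For $j=r$ there are no nonzero coboundaries, and $y_1^r\,dX_{11}\wedge dX_{12}$ is a cocycle. For $j=0$ every element is a cocycle. There $\Phi^+$ is a nonzero equivariant map, and it kills coboundaries because $\sum_bz_b\,dX_{ab}$ vanishes on $\cA_z$. Hence one summand has $j=r$ and the other has $j=0$. On the latter $\Phi^+$ is injective, by irreducibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orth}]
We show that $\omega^+$ is cohomologous to a form with values in $G^rV^+$. The same then holds for $\omega^-$, on exchanging $\TT$ and $\TT^*$. The proposition follows from \eqref{eq:filtr} and Stokes' theorem.

Write $\Phi^+(\omega^+)=\bar\partial\beta$. Since $H^1(\PP^1,\cO(r))=0$, we can solve the $\bar\partial$-equation along the fibres, smoothly in $x$. After subtracting an exact form we may thus assume that $\beta$ vanishes on vertical vectors, so that it is a section of $\cA^*\otimes L^k$.

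Locally $\beta=\sum f_i\,\bar\partial(x_i\circ p)$, where the $x_i$ are coordinates on $M$. This shows that the contraction of $\bar\partial\beta$ with a vertical vector is the fibrewise $\bar\partial$-derivative of the section $\beta$. That contraction vanishes, because $\bar\partial\beta=\Phi^+(\omega^+)$. Hence $\beta$ is holomorphic on each fibre. The map
\[
\Phi^+:\mathfrak n^*\otimes V_x\to H^0(\PP^1,\cA^*\otimes\cO(r))=H^0(\PP^1,\cO(r+1))^{\oplus2}
\]
is onto, since it is given by multiplication of polynomials in $z$. Therefore $\beta=\Phi^+(\eta)$ for some $\eta\in\Omega^1(M,V^+)$. Replacing $\omega^+$ by $\omega^+-d\eta$, we may assume that $\Phi^+(\omega^+)=0$.

By Lemma~\ref{lem:kostant}, the image of $\omega^+$ in $\Omega^2(\gr^0)$ is $\delta$-exact at each point. As $\delta$ has constant rank, there is $\eta_1\in\Omega^1(G^1V)$ such that $\omega^+-d\eta_1$ has values in $G^1V$. Now suppose that a closed two-form has values in $G^jV$, with $0<j<r$. Its image in $\Omega^2(\gr^j)$ is $\delta$-closed, hence $\delta$-exact. In the same way it is cohomologous to a form with values in $G^{j+1}V$. After finitely many steps we reach $G^rV$.
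\end{proof}

\section{The threefold example}\label{sec:three}

To apply Proposition~\ref{prop:orth} we need a region of trivial holonomy that supports a nonzero cup product. We obtain it from the following result.

\begin{theorem}[Kapovich \cite{Ka}]\label{thm:kap}
For every closed, connected, smooth spin four-manifold $Y_0$ there is a closed four-manifold $N$ such that $Y_0\#N$ admits a conformally flat metric.
\end{theorem}

\begin{lemma}\label{lem:M4}
There is a closed, connected, oriented, conformally flat four-manifold $M$ with
\begin{enumerate}
\item an orientation reversing conformal involution $\sigma$;
\item a connected open set $U$ of trivial holonomy, and closed real one-forms $\theta_1,\dots,\theta_4$ with compact support in $U$, such that $\int_M\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta_4\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\to Y_0$ be the finite Galois cover given by Lemma~\ref{lem:Y}, with group $G$. Give $Y_0\#N$ a flat conformal structure by Theorem~\ref{thm:kap}. Its holonomy takes values in $O(5,1)\subset GL_6(\C)$, so it is trivial on the free factor $\pi_1(Y_0)$.

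Let $M_1$ be the finite cover of $Y_0\#N$ defined by the common kernel of the orientation character and of the map $\pi_1(Y_0\#N)\to\pi_1(Y_0)\to G$. It contains a copy $U$ of $Y$ minus finitely many closed balls, and $U$ has trivial holonomy. We represent the four classes of Lemma~\ref{lem:Y} by closed forms that vanish near these balls.

Finally, remove from $M_1$ a small round ball disjoint from $\overline U$, and let $M$ be the double of what remains. It is conformally flat, and the exchange of the two halves is the involution $\sigma$.
\end{proof}

\begin{proof}[Proof of the Flat Twist Theorem]
Let $M$ be as in Lemma~\ref{lem:M4} and put $Z=Z^+$. Fix $k\geq1$ and use the notation of Section~\ref{sec:orth}. For a closed one-form $\theta$ on $M$, let $\rho^\pm(\theta)$ be the rank of
\[
(p^*\theta)^{0,1}\wedge\;:\ H^1(Z^\pm,L^k)\to H^2(Z^\pm,L^k).
\]

The parallel sections of $V^+$ and of $V^-$ over $U$ form dual vector spaces of dimension $d$. If $v$ is such a section, then $\theta_i\otimes v$ extends by zero to a closed form on $M$. Consider the subspaces
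\begin{align*}
A^+&=\{v:\ \Phi^+(\theta_1\wedge\theta_2\otimes v)\text{ is exact}\},\\
A^-&=\{w:\ \Phi^-(\theta_3\wedge\theta_4\otimes w)\text{ is exact}\}.
\end{align*}
For $v\in A^+$ and $w\in A^-$, Proposition~\ref{prop:orth} gives
\[
\langle v,w\rangle\int_M\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta_4=0.
\]
Hence $A^+$ and $A^-$ annihilate each other, and $\dim A^++\dim A^-\leq d$.

Since $\Phi^+(\theta_1\wedge\theta_2\otimes v)=(p^*\theta_1)^{0,1}\wedge\Phi^+(\theta_2\otimes v)$, we have $\rho^+(\theta_1)\geq d-\dim A^+$. Likewise $\rho^-(\theta_3)\geq d-\dim A^-$. Orientation reversing M\"obius maps exchange $\mathbb S^+$ and $\mathbb S^-$, so $\sigma$ lifts to a biholomorphism $Z^+\to Z^-$. Thus $\rho^-(\theta_3)=\rho^+(\sigma^*\theta_3)$, and
\begin{equation}\label{eq:ranks}
\rho^+(\theta_1)+\rho^+(\sigma^*\theta_3)\geq d.
\end{equation}

The bundles $F_{\exp\tau}$, $\tau\in H^1(M,\C)$, form a holomorphic family of topologically trivial line bundles on $Z$. One of the two ranks in \eqref{eq:ranks} is at least $d/2$. By Lemma~\ref{lem:deform} there is therefore a $\tau$ with
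\begin{equation}\label{eq:drop}
h^q(Z,L^k\otimes F_{\exp\tau})\leq h^q(Z,L^k)-\frac d2,\qquad q=1,2.
\end{equation}
By Grauert's semicontinuity theorem \cite{Gr}, the set $S_k$ of those $\tau$ for which \eqref{eq:drop} fails is a proper analytic subset of $H^1(M,\C)$. It meets the real form $iH^1(M,\R)$ in a set of measure zero. We can therefore choose one $\tau\in iH^1(M,\R)$ such that $k\tau\notin S_k$ for every $k\geq1$.

The unitary flat bundle $F=F_{\exp\tau}$ satisfies the required inequality, since $d=\binom{4k+3}3$. The last assertion of the theorem follows because $3!\,d/(2k^3)\to32$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

The first lemma is the derivative complex argument of Green and Lazarsfeld \cite{GL}. It requires no K\"ahler assumption.

\begin{lemma}\label{lem:deform}
Let $\cL$ be a line bundle over a compact complex manifold $X$, and let $\theta$ be a closed one-form. Let $\rho$ be the rank of $\theta^{0,1}\wedge:H^1(X,\cL)\to H^2(X,\cL)$. Let $\cL_s$ be the twist of $\cL$ by the flat connection $d+s\theta$. Then for all small $s\neq0$,
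\[
h^q(X,\cL_s)\leq h^q(X,\cL)-\rho,\qquad q=1,2.
\]
\end{lemma}

\begin{proof}
The Dolbeault operator of $\cL_s$ is $\bar\partial+sB$, where $B=\theta^{0,1}\wedge$. Choose Hermitian metrics. Let $\Pi$ be the projection onto the space $\mathcal H^\bullet$ of $\bar\partial$-harmonic forms, and let $J=\bar\partial^*\Box^{-1}$ be the Hodge homotopy. For small $s$ the operator $1+sJB$ is invertible on $L^2$. Its inverse preserves smooth forms, because $J$ has order $-1$.

By the homological perturbation lemma, the Dolbeault complex of $\cL_s$ has the same cohomology as the finite dimensional complex $\mathcal H^\bullet$ with differential
\[
s\,\Pi B(1+sJB)^{-1}=s\,\big(\Pi B+O(s)\big).
\]
For small $s\neq0$ the component $\mathcal H^1\to\mathcal H^2$ has rank at least $\rho$. This gives both inequalities.
\end{proof}

\begin{lemma}\label{lem:Y}
There is a closed, connected spin four-manifold $Y_0$ with the following properties.
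\begin{enumerate}
\item Every homomorphism $\pi_1(Y_0)\to GL_6(\C)$ is trivial.
\item Some connected finite Galois cover $Y$ of $Y_0$ carries four classes in $H^1(Y,\R)$ with nonzero product.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the alternating group on $l$ letters. Since $G$ is simple for $l\geq5$, Jordan's theorem shows that it has no nontrivial homomorphism to $GL_6(\C)$ once $l$ is large. Let $I\subset\Z^l$ be the lattice of vectors with coordinate sum zero, and put $\Gamma=I^4\rtimes G$. The elements $gv-v$ with $g\in G$ and $v\in I$ include all the vectors $e_i-e_j$, so they generate $I$. Hence $G$ normally generates $\Gamma$, and every homomorphism $\Gamma\to GL_6(\C)$ is trivial.

Put $v=e_1-e_2$. The homomorphism
\[
\Z^4\to I^4\subset\Gamma,\qquad(n_1,\dots,n_4)\mapsto(n_1v,\dots,n_4v),
\]
defines a map $T^4\to B\Gamma$. We take connected sums with copies of $S^1\times S^3$ to make this map surjective on fundamental groups. Since $\Gamma$ is finitely presented, the kernel is then normally generated by finitely many embedded circles. We perform surgery on them, with framings compatible with the spin structure. The result is a closed spin manifold $Y_0$ with $\pi_1(Y_0)=\Gamma$, which is bordant to $T^4$ over $B\Gamma$.

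Let $Y$ be the cover of $Y_0$ with fundamental group $I^4$. Let $\theta_j\in\Hom(I^4,\R)$ be the first coordinate of the $j$-th factor. Lifting the bordism, we see that $Y$ is bordant over $B(I^4)$ to a union of four-tori indexed by $g\in G$. On the torus indexed by $g$, the class $\theta_j$ pulls back to $(gv)_1\,dx_j$. Therefore
\[
\int_Y\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta_4=\sum_{g\in G}(gv)_1^4>0.\qedhere
\]
\end{proof}

\begin{thebibliography}{LMMQ}

\bibitem[AHS]{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem[BE]{BE} R. J. Baston and M. G. Eastwood, \emph{The Penrose transform: its interaction with representation theory}, Oxford University Press, 1989.

\bibitem[B1]{B1} A. Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. \textbf{72} (1960), 179--188.

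\bibitem[B2]{B2} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[Da]{Da} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983), 293--324.

\bibitem[D1]{D1} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

\bibitem[D2]{D2} J.-P. Demailly, \emph{Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann}, Milan J. Math. \textbf{78} (2010), 265--277.

\bibitem[D3]{D3} J.-P. Demailly, \emph{A converse to the Andreotti--Grauert theorem}, Ann. Fac. Sci. Toulouse Math. \textbf{20} (2011), 123--135.

\bibitem[DS]{DS} D. Dumas and A. Sanders, \emph{Geometry of compact complex manifolds associated to generalized quasi-Fuchsian representations}, Geom. Topol. \textbf{24} (2020), 1615--1693.

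\bibitem[Gr]{Gr} H. Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES \textbf{5} (1960), 5--64.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem[Ka]{Ka} M. Kapovich, \emph{Conformally flat metrics on 4-manifolds}, J. Differential Geom. \textbf{66} (2004), 289--301.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[K\"u]{Ku} A. K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

\bibitem[L\'a]{La} F. L\'arusson, \emph{Compact quotients of large domains in complex projective space}, Ann. Inst. Fourier \textbf{48} (1998), 223--246.

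\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LMMQ]{LMMQ} B. Liu, X. Ma, G. Marinescu and X. Qin, \emph{Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds}, arXiv:2612.11167.

\bibitem[OR]{OR} N. R. O'Brian and J. H. Rawnsley, \emph{Twistor spaces}, Ann. Global Anal. Geom. \textbf{3} (1985), 29--58.

\bibitem[Se]{Se} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.

\bibitem[To]{To} V. Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\end{thebibliography}

\end{document}
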